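\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\td}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Integers with equal digit sums in several bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that infinitely many integers have exactly the same sum of digits in bases $2$, $3$ and $5$, and indeed in every prime base up to $19$. More generally, such collisions exist for any family of pairwise coprime bases whose entropy deficits sum to less than $1$, which is the range predicted by treating the bases as independent. This answers a question of Spiegelhofer and of Drmota and Spiegelhofer throughout that range. We also prove a conjecture of Drmota and Spiegelhofer on the powers of $2$ and $3$ dividing the Catalan numbers.
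\end{abstract}
\maketitle

Let $s_g(n)$ be the sum of the base $g$ digits of $n$. Hildebrand asked (see \cite{DS}) whether $s_2(n)=s_3(n)$ for infinitely many $n$. Spiegelhofer \cite{Sp} proved that this is so, and raised the problem of finding such \emph{collisions} for larger families of pairwise coprime bases. Small examples are easy to find. For instance,
\[882=(1101110010)_2=(1012200)_3=(12012)_5=(2400)_7\]
has digit sum $6$ in four bases. Large collisions are rare, however, since $s_g(n)$ is usually close to $\frac{g-1}{2\log g}\log n$ and these constants are all different.

To see when infinitely many should exist, let $\lambda(u)=\sum_{0\leq d<g}e^{ud}$, and for $0\leq\alpha\leq (g-1)/\log g$ define the \emph{entropy deficit}
\begin{equation}\label{eq-deficit}
I_{s_g}(\alpha)=1-\inf_{u\in\bbr}\left(\frac{\log\lambda(u)}{\log g}-u\alpha\right).
\end{equation}
The proportion of $n\leq N$ with $s_g(n)\approx\alpha\log N$ is about $N^{-I_{s_g}(\alpha)}$. If the expansions in bases $g_1,\ldots,g_r$ were independent, then about $N^{1-\sum_jI_{s_{g_j}}(\alpha)}$ integers $n\leq N$ would be collisions with common value near $\alpha\log N$. One therefore expects infinitely many collisions when the deficits sum to less than $1$ for some $\alpha$, and finitely many when their sum always exceeds $1$. We prove the first of these predictions.

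\begin{theorem}\label{th-collide}
Let $r\geq2$ and let $g_1,\ldots,g_r\geq2$ be pairwise coprime. Suppose that $0<\alpha<\min_j(g_j-1)/\log g_j$ and
\begin{equation}\label{eq-cond}
\sigma=1-\sum_{1\leq j\leq r}I_{s_{g_j}}(\alpha)>0.
\end{equation}
For any $\epsilon>0$ and all large $N$, at least $N^{\sigma-\epsilon}$ integers $n\leq N$ satisfy
\[s_{g_1}(n)=\cdots=s_{g_r}(n).\]
Moreover, every sufficiently large integer is the common digit sum of some collision.
\end{theorem}

\begin{corollary}\label{cor-19}
For all large $N$ there are at least $N^{0.91}$ integers $n\leq N$ with $s_2(n)=s_3(n)=s_5(n)$. There are infinitely many integers with the same digit sum in all of the bases $2,3,5,7,11,13,17,19$.
\end{corollary}

By Legendre's formula, the first assertion also shows that the last non-zero digit of $n!$ in base $720=2^4\cdot3^2\cdot5$ is coprime to $720$ infinitely often.

Our proof allows the digit sums to be prescribed separately. It applies equally to $c_g(n)$, the number of carries when $n$ is added to itself in base $g$. We call $f$ a \emph{digit statistic} in base $g$ if $f=s_g$ or $f=c_g$. We put $\kappa=g-1$ in the first case and $\kappa=1$ in the second, and in both cases $\mu=\kappa/(2\log g)$. The deficit $I_{c_g}$ is defined on $[0,2\mu]$ by \eqref{eq-deficit}, with $\lambda(u)$ now the largest eigenvalue of the transfer matrix for carries,
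\[\begin{pmatrix}\lceil g/2\rceil&\lfloor g/2\rfloor e^u\\ \lfloor g/2\rfloor&\lceil g/2\rceil e^u\end{pmatrix}.\]

\begin{theorem}\label{th-main}
Let $r\geq2$, let $g_1,\ldots,g_r\geq2$ be pairwise coprime, and let $f_j$ be a digit statistic in base $g_j$, with constants $\kappa_j,\mu_j$. Suppose that $\alpha_j\in(0,2\mu_j)$ and
\[\sigma=1-\sum_{1\leq j\leq r}I_{f_j}(\alpha_j)>0.\]
Let $W\geq 1$ be a common multiple of $\kappa_1,\ldots,\kappa_r$ and let $\epsilon>0$. There is $\delta>0$ such that the following holds for all large $N$. If $w,k_1,\ldots,k_r$ are integers with
\[\abs{k_j-\alpha_j\log N}\leq\delta\log N\quad\textrm{and}\quad k_j\equiv w\pmod{\kappa_j}\qquad(1\leq j\leq r),\]
then at least $N^{\sigma-\epsilon}$ integers $n\leq N$ satisfy $n\equiv w\pmod W$ and $f_j(n)=k_j$ for all $j$.
\end{theorem}

The congruences are necessary, since $f_j(n)\equiv n\pmod{\kappa_j}$. Theorem~\ref{th-collide} is the case $w=k_1=\cdots=k_r=\lfloor\alpha\log N\rfloor$.

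Let $C_n=\frac1{n+1}\binom{2n}{n}$ be the $n$th Catalan number and let $v_p$ denote the $p$-adic valuation. Drmota and Spiegelhofer \cite[Conjecture 1.1]{DS} conjectured that $av_2(C_n)=bv_3(C_n)$ has infinitely many solutions for any integers $a,b\geq1$. They also asked whether $(v_2(C_n),v_3(C_n))$ takes every large value in any sector bounded away from the axes. Both statements are contained in the following.

\begin{corollary}\label{cor-catalan}
Let $p_1,\ldots,p_r$ be either any two distinct primes, or any three or four distinct odd primes, and let $\epsilon>0$. If $k_1,\ldots,k_r$ are sufficiently large integers with $\min_jk_j\geq\epsilon\max_jk_j$, then there is an $n$ such that $v_{p_j}(C_n)=k_j$ for all $j$.
\end{corollary}

\subsection*{On the numerical values}
Corollary~\ref{cor-19} follows from Theorem~\ref{th-collide} by evaluating \eqref{eq-deficit}. At $\alpha=0.86$ the deficits for the bases $2,3,5$ are $0.0268$, $0.0021$ and $0.0602$ to four decimal places, so $\sigma>0.91$. At $\alpha=1.1$ we have, to three decimal places,
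\[\begin{array}{c|cccccccc}
g&2&3&5&7&11&13&17&19\\\hline
I_{s_g}(1.1)&0.209&0.030&0.008&0.048&0.124&0.153&0.198&0.216
\end{array}\]
and the sum of these deficits is less than $0.99$.

\subsection*{Previous work}
Deshouillers, Habsieger, Laishram and Landreau \cite{DHLL} showed that $\abs{s_2(n)-s_3(n)}$ is often significantly smaller than its typical size. De la Bret\`eche, Stoll and Tenenbaum \cite{BST} proved that the ratio of the digit sums in two multiplicatively independent bases is dense in $(0,\infty)$, and gave the heuristic above for the bases $2$ and $3$. The first exact result was that of Spiegelhofer \cite{Sp}. Drmota and Spiegelhofer \cite{DS} went on to show that $(s_2(n),s_3(n))$ takes every large value in any sector bounded away from the axes, and other pairs of bases are treated by Jelinek \cite{Je}.

For three bases, \cite{DS} reports work in progress by Jelinek covering certain triples. It leaves the general case open, and points to the difficulty of substantially lowering the digit sum in two bases at once. We know of no earlier exact result on collisions in four or more pairwise coprime bases.

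We use several ideas from elsewhere. Correcting digit sums by shifts whose effect is known on a residue class is Spiegelhofer's idea \cite{Sp}. Our contribution to that step is a construction whose cost is linear in the size of the correction, for any number of bases. Bloom and Croot \cite{BC}, extending work of Croot, Mousavi and Schmidt \cite{CMS}, construct integers with almost all digits small in several large bases by choosing blocks of digits from the top down. We use their separation lemma, and their method of combining it with a count of large Fourier coefficients. Our deepest input is the theorem of Corso and Shmerkin \cite{CS} on intersections of invariant sets, which extends the solution of Furstenberg's intersection conjecture by Shmerkin \cite{Sh} and Wu \cite{Wu}.

\section*{Structure of the paper}
Section~\ref{sec-sketch} describes the argument informally. In Section~\ref{sec-tech} we state two propositions, one exact and one approximate, and deduce Theorem~\ref{th-main} and Corollary~\ref{cor-catalan}. The exact proposition is proved in Section~\ref{sec-absorb}. The approximate one is proved in Section~\ref{sec-random}, subject to two lemmas established in Sections~\ref{sec-fourier} and~\ref{sec-tube}. Section~\ref{sec-open} records what remains open.

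\section*{Notation and conventions}
We write $\bbt=\bbr/\bbz$, identified with $[0,1)$, and $\norm{x}$ for the distance from $x$ to $\bbz$. Vectors are measured in the supremum norm $\abs{\cdot}$. The digit of $n$ in position $t$ is the coefficient of $g^t$, and may be a leading zero. Implied constants may depend on the bases and on $W$.

A digit statistic can be written as $f=\sum_{t\geq0}f^{(t)}$, where $f^{(t)}(n)\in[0,\kappa]$ is the digit in position $t$ or the carry out of position $t$. It depends only on $n$ modulo $g^{t+1}$. We have
\begin{gather}
f(n)\equiv n\pmod\kappa,\qquad f(g^c-1)=\kappa c,\label{eq-basic}\\
f(mg^h+k)=f(m)+f(k)\quad\textrm{ whenever }\quad0\leq k<g^{h-1}.\label{eq-add}
\end{gather}
The function $I_f$ is convex and continuous on $[0,2\mu]$, is at most $1$, and vanishes at $\mu$. We use the standard large deviation estimate for finite Markov chains \cite[Section 3.1]{DZ}: if $\alpha\in(0,2\mu)$, $\zeta>0$ and $\ell$ is large, then
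\begin{equation}\label{eq-ld}
\#\{0\leq m<g^\ell:\abs{f(m)-\alpha\ell\log g}\leq\zeta\ell\}\geq g^{(1-I_f(\alpha)-\zeta)\ell}.
\end{equation}

Finally, suppose that $A\subseteq\{1,\ldots,b-2\}$. Adding or subtracting $cb^t$ with $0\leq c<b$ increases the number of base $b$ digits outside $A$ by at most two, because a carry or borrow passes only through digits $b-1$ or $0$. We call this the \emph{carry bound}.

\section{Sketch of the proof}\label{sec-sketch}

We choose most of the digits of $n$ so that each $f_j(n)$ is within $o(\log N)$ of its target. A small proportion of the lowest digits is kept back to remove the error.

The correction uses the Chinese remainder theorem, which lets us prescribe the low digits of $n$ independently in each base. Once these are fixed, the effect on $f_j(n)$ of adding a small shift $d$ is known exactly. To correct all errors of size $R$ we need about $R^r$ shifts. If each shift used its own digits, then the modulus would be so large that imposing the congruence could create errors much greater than $R$.

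We therefore build the shifts in stages. Each stage offers $K^r$ options, and multiplies the range of correctable errors by $K$. Runs of the digit $g_j-1$ are used to give each option exactly the right effect. The key point is that a stage multiplies the number of digits in use by a factor depending on $r$ but not on $K$. Taking $K$ equal to this factor keeps the range proportional to the number of digits.

For the remaining digits we pass to large powers $b_j$ of the bases, and let $A_j$ be the set of base $b_j$ digits on which $f_j$ has roughly the desired mean. We want almost all base $b_j$ digits of $n$ to lie in $A_j$. We choose a random nested sequence of intervals, each step fixing one block of digits in every base. An interval is bad if too few of its subintervals are suitable. Fourier analysis shows that, at most scales, bad intervals only produce a very small set of digit patterns.

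The danger is that the earlier choices might keep leading us into bad intervals. If so, there would be many integers whose blocks are mostly suitable, but often have one of these rare patterns. An \emph{upper} bound for the number of integers with restricted digits, deduced from \cite{CS}, shows that there are too few such integers.

\section{Main technical results}\label{sec-tech}

Fix $g_j,f_j,W$ as in Theorem~\ref{th-main}, and $0\leq w<W$. An \emph{absorber} of size $a$ and range $R$ consists of integers $h_1,\ldots,h_r\geq W$, integers $V_1,\ldots,V_r$, an integer $n_0\equiv w\pmod W$, and a set $\mathcal D$ of non-negative multiples of $W$. Writing $x_j$ for the least non-negative residue of $n_0$ modulo $g_j^{h_j}$, we require that
\begin{enumerate}
\item $g_j^{h_j}\leq e^a$ and $x_j+d<g_j^{h_j-1}$ for all $j$ and all $d\in\mathcal D$, and
\item for every $\vec u\in\{0,\ldots,R-1\}^r$ there is some $d\in\mathcal D$ with
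\[f_j(x_j+d)=V_j+\kappa_ju_j\qquad(1\leq j\leq r).\]
\end{enumerate}
Its \emph{modulus} is $q=W\prod_jg_j^{h_j}$, so $q\leq e^{(r+1)a}$ for large $a$. By \eqref{eq-add}, if $n\equiv n_0\pmod q$ and $d\in\mathcal D$ then
\begin{equation}\label{eq-effect}
f_j(n+d)=f_j(\lfloor n/g_j^{h_j}\rfloor)+f_j(x_j+d).
\end{equation}
Condition (1) forces $R\ll a$ and $0\leq V_j\ll a$. The next proposition is therefore best possible up to the constant.

\begin{proposition}\label{prop-absorb}
There is $\rho>0$ such that, for all large $a$, there is an absorber of size $a$ and range at least $\rho a$.
\end{proposition}

The approximate part of the argument is as follows.

\begin{proposition}\label{prop-approx}
Let $r\geq 2$, let $b_1,\ldots,b_r$ be pairwise coprime, and let $A_j\subseteq\{1,\ldots,b_j-2\}$ be non-empty sets with
\[\sigma=1-\sum_{1\leq j\leq r}(1-\log_{b_j}\abs{A_j})>0.\]
For any $\epsilon>0$ and all large $N$ there are at least $N^{\sigma-\epsilon}$ integers $0\leq m<N$ such that, for every $j$, at most $\epsilon\log N$ of the base $b_j$ digits of $m$ in positions $t\leq\log_{b_j}N$ lie outside $A_j$.
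\end{proposition}

To join the two we need to know that the digits just above those fixed by a congruence are usually typical. This is proved in Section~\ref{sec-absorb}.

\begin{lemma}\label{lem-typical}
Let $f$ be a digit statistic in base $g$. Let $q=Wg^hq'$ with $(q',g)=1$, let $X\geq q^3$ and $Y\geq0$, and let $P$ be the set of integers in $[Y,Y+X)$ in some residue class modulo $q$. As $X\to\infty$,
\[\frac1{\abs P}\sum_{n\in P}\Big\lvert\sum_{h\leq t<\log_gX}f^{(t)}(n)-\mu\log(X/g^h)\Big\rvert=o(\log X),\]
uniformly in $h,q',Y$ and the residue class.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th-main}]
We may fix $0\leq w<W$ and assume that $\epsilon<\sigma$. Write $L=\log N$ and let $\eta>0$ be a small constant. Take an absorber of size $\eta L$ and range $R\geq\rho\eta L$. Put $\eta'=3(r+1)\eta$ and $X=N^{\eta'}$, so that $X\geq q^3$, and let
\[T_j=V_j+\tfrac12\kappa_j(R-1)+\mu_j\log(X/g_j^{h_j})=O(\eta L).\]
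We claim that $\delta=\rho\eta/10$ works. By passing to subsequences, it suffices to prove this as $N\to\infty$ along a sequence on which each $T_j/L$ converges, say to $\tau_j$. Let
\[\alpha_j'=\frac{\alpha_j-\tau_j}{1-\eta'}=\alpha_j+O(\eta).\]
We choose $\eta$ small enough to guarantee that $\eta'\leq\epsilon/8$, that $\alpha_j'\in(0,2\mu_j)$, and that $\sum_jI_{f_j}(\alpha_j')\leq1-\sigma+\epsilon/8$.

Let $\zeta>0$ be small in terms of $\rho\eta$ and $\epsilon$. Let $b_j=g_j^\ell$, and let $A_j$ be the set of positive multiples $y<b_j$ of $g_j$ with $\abs{f_j(y)-\alpha_j'\log b_j}\leq\zeta\ell$. Since $f_j(g_jy)=f_j(y)$, by \eqref{eq-ld} we can fix $\ell$ so large that
\[\log_{b_j}\abs{A_j}\geq1-I_{f_j}(\alpha_j')-\zeta.\]
Proposition~\ref{prop-approx}, applied with $N/4$ and $\zeta/\ell$, gives at least $N^{\sigma-\epsilon/4}$ integers $m<N/4$. Between them they meet at least $N^{\sigma-\epsilon/2}$ of the intervals $[iX,(i+1)X)$. In each such interval Lemma~\ref{lem-typical} provides some $n\equiv n_0\pmod q$ with
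\begin{equation}\label{eq-middle}
\sum_{h_j\leq t<\log_{g_j}X}f_j^{(t)}(n)=\mu_j\log(X/g_j^{h_j})+o(L)\qquad(1\leq j\leq r).
\end{equation}

Let $m$ be one of our integers in the same interval as $n$. If $b_j^s\geq X$ then $\lfloor n/b_j^s\rfloor$ and $\lfloor m/b_j^s\rfloor$ differ by at most $1$. By the carry bound, all but $\zeta L/\ell+O(1)$ of the base $b_j$ digits of $n$ in positions between $\log_{b_j}X$ and $\log_{b_j}N$ lie in $A_j$. A digit $y\in A_j$ contributes exactly $f_j(y)$ to $f_j(n)$, because its last base $g_j$ digit is zero and stops any incoming carry. Every other digit contributes $O(\ell)$. Hence
\[\sum_{t\geq\log_{g_j}X}f_j^{(t)}(n)=\alpha_j'(1-\eta')L+O(\zeta L)=\alpha_jL-T_j+O(\zeta L),\]
with constants independent of $\ell$ and $\zeta$. Adding \eqref{eq-middle},
\[f_j(\lfloor n/g_j^{h_j}\rfloor)=\alpha_jL-V_j-\tfrac12\kappa_j(R-1)+O(\zeta L).\]

Now define $u_j$ by $k_j=f_j(\lfloor n/g_j^{h_j}\rfloor)+V_j+\kappa_ju_j$. Then
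\[\abs{u_j-\tfrac12(R-1)}\leq\delta L+O(\zeta L)\leq R/4.\]
Furthermore $u_j$ is an integer. Indeed, if $d_0\in\mathcal D$ corresponds to the zero vector, then by \eqref{eq-effect} and \eqref{eq-basic}
\[f_j(\lfloor n/g_j^{h_j}\rfloor)+V_j=f_j(n+d_0)\equiv w\equiv k_j\pmod{\kappa_j}.\]
The absorber therefore contains some $d$ with $f_j(n+d)=k_j$ for all $j$. We have $n+d\equiv w\pmod W$ and $n+d\leq N$. Since $d<X$, each solution arises from at most two intervals, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-catalan}]
By Kummer's theorem $v_p(C_n)=c_p(n)$ whenever $p\mid n$. We apply Theorem~\ref{th-main} with $f_j=c_{p_j}$, $W=p_1\cdots p_r$ and $w=0$. Define $N$ by $\log N=\max_jk_j/\mu_j$. The vector $(k_j/\log N)_j$ lies in the compact set of those $\vec\alpha$ such that $c\mu_j\leq\alpha_j\leq\mu_j$ for all $j$ and $\alpha_j=\mu_j$ for some $j$, where $c>0$ depends on $\epsilon$ and the primes. By compactness it suffices to check that $\sum_jI_{f_j}(\alpha_j)<1$ on this set.

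One of the terms is zero, and by convexity each term is less than $1$. This deals with $r=2$. For odd $p$ and $0\leq\alpha\leq\mu$, convexity gives
\[I_{c_p}(\alpha)\leq I_{c_p}(0)=\log_p\frac{2p}{p+1}.\]
The three largest values of the right-hand side occur at $p=3,5,7$, and their sum is less than $0.98$.
\end{proof}

\section{Absorbers}\label{sec-absorb}

\begin{proof}[Proof of Lemma~\ref{lem-typical}]
Fix a large integer $D$, and consider the window of $D$ digits in positions $t,\ldots,t+D-1$ of a random $n\in P$. This window is asymptotically uniformly distributed in each of the following two cases.

Suppose first that $t\geq h+W$ and $g^{t+D}\leq X^{1/2}$. Modulo $g^{t+D}$, the progression $P$ runs periodically through a residue class to the modulus $(q,g^{t+D})$, and this modulus divides $g^t$. The window is thus uniform on each full period. The period is at most $X^{1/2}$, while $\abs P\gg X^{2/3}$.

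Suppose instead that $g^t\geq X^{2/5}$ and $g^{t+D}\leq X/\log X$. Since $q\leq X^{1/3}$, each subinterval of $[Y,Y+X)$ of length $g^t$ contains $(1+o(1))g^t/q$ elements of $P$, and uniformity again follows.

All but $o(\log X)$ of the positions $h\leq t<\log_gX$ can be covered by disjoint windows of these two kinds. A uniformly random window contributes $\kappa D/2$ to $f$, up to an error whose mean absolute value is $O(\sqrt D)$. For $s_g$ this follows from independence of the digits. For $c_g$ it holds for either value of the incoming carry, since the carries form a symmetric two-state Markov chain with positive transition probabilities. The average in the lemma is therefore $O(D^{-1/2}\log X)+o(\log X)$, and $D$ was arbitrary.
\end{proof}

Proposition~\ref{prop-absorb} is obtained by iterating the following lemma.

\begin{lemma}\label{lem-amplify}
Let $K=3r+6$. There is $\epsilon_0>0$ such that, for all large $a$, if there is an absorber of size $a$ and range $R\leq\epsilon_0a$ then there is one of size $Ka$ and range $KR$.
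\end{lemma}

\begin{proof}
Let $q$ be the modulus of the given absorber. List $\{0,\ldots,K-1\}^r$ as $\vec u^{(1)},\ldots,\vec u^{(B)}$, where $B=K^r$, and put
\[\Delta=a/B\quad\textrm{ and }\quad X_i=e^{3(r+1)a+i\Delta}\geq q^3.\]
By induction on $1\leq i\leq B$ we find positive multiples $d_1,\ldots,d_i$ of $q$, and integers $y_j\geq0$ and $U_j$ (which change with $i$), such that for every $j$
\begin{enumerate}
\item[(a)] $y_j$ is divisible by both $g_j^{h_j}$ and $\kappa_j$,
\item[(b)] $y_j+d_s<X_ie^{2\Delta/3}$ for $1\leq s\leq i$,
\item[(c)] $f_j(y_j+d_s)=U_j+\kappa_jRu_j^{(s)}$ for $1\leq s\leq i$, and
\item[(d)] $U_j=\mu_j\log(X_i/g_j^{h_j})+O(R)+o(a)$.
\end{enumerate}
We begin with $y_j=0$. At step $i$ we have $y_j<X_i$, and by Lemma~\ref{lem-typical} there is a multiple $d_i\in[X_i,2X_i)$ of $q$ such that
\begin{equation}\label{eq-newshift}
f_j(y_j+d_i)=\mu_j\log(X_i/g_j^{h_j})+o(a)\qquad(1\leq j\leq r).
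\end{equation}
Here the positions below $h_j$ contribute nothing, and those from $\log_{g_j}X_i$ upwards contribute $O(1)$. When $i=1$ we define $U_j$ by (c), and there is nothing more to do.

Suppose that $i\geq2$. We treat each base separately, and drop the subscript $j$. Let $t$ be the position of the leading digit of $y+d_i\in[X_i,3X_i)$. We will replace $y$ by
\[y'=y+g^t(g^c-1)\]
for some $c\geq2$, which preserves (a). For $s<i$ we have $y+d_s<X_ie^{-\Delta/3}<g^{t-1}$, and so by \eqref{eq-basic} and \eqref{eq-add}
\[f(y'+d_s)=f(y+d_s)+\kappa c=U+\kappa c+\kappa Ru^{(s)}.\]
The new shift, on the other hand, sets off a carry which wipes out the inserted digits. That is, $y'+d_i=(y+d_i-g^t)+g^{t+c}$, and so
\[F:=f(y'+d_i)=f(y+d_i-g^t)+f(1)\]
does not depend on $c$. Subtracting $g^t$ changes only the leading digit, so $F=f(y+d_i)+O(1)$.

Let $U'=F-\kappa Ru^{(i)}$, which satisfies (d) by \eqref{eq-newshift}. Then (c) holds for $y'$ and $U'$ provided we take $c=(U'-U)/\kappa$. This is an integer, since $\kappa$ divides $U$ and $F$ by (a) and \eqref{eq-basic}. As $\mu=\kappa/(2\log g)$,
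\[c\log g=\tfrac12\Delta+O(R)+o(a)\in[0.4\Delta,0.6\Delta]\]
if $\epsilon_0$ is small and $a$ is large. In particular $c\geq2$, and for $s\leq i$
\[y'+d_s\leq3X_i(1+e^{0.6\Delta})<X_ie^{2\Delta/3}.\]
This gives (b) and completes the induction.

Now take the values of $y_j$ and $U_j$ at $i=B$. For $d\in\mathcal D$ and $s\leq B$, by \eqref{eq-add},
\[f_j(x_j+y_j+d+d_s)=f_j(x_j+d)+U_j+\kappa_jRu_j^{(s)}.\]
These vectors include $(V_j+U_j+\kappa_ju_j)_j$ for every $\vec u\in\{0,\ldots,KR-1\}^r$. All the integers $x_j+y_j+d+d_s$ are less than $e^{(3r+5)a}$. Let $h_j'$ be least such that $g_j^{h_j'-1}>e^{(3r+5)a}$, so that $g_j^{h_j'}\leq e^{Ka}$.

It remains to find $n_0'\equiv w\pmod W$ with $n_0'\equiv x_j+y_j\pmod{g_j^{h_j'}}$ for all $j$. These congruences are compatible: the bases are pairwise coprime, and $(W,g_j^{h_j'})$ divides $g_j^{h_j}$, which divides $y_j$. Together with the shifts $d+d_s$ this gives the required absorber.
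\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-absorb}]
Taking $n_0=w$, $h_j=W+2$ and $\mathcal D=\{0\}$ gives an absorber of range $1$ and any sufficiently large size. Fix such a size $a_0\geq1/\epsilon_0$, large enough for Lemma~\ref{lem-amplify}. By induction there is an absorber of size $K^ia_0$ and range $K^i$ for every $i\geq0$. The size of an absorber may always be increased, so $\rho=1/(Ka_0)$ works.
\end{proof}

\section{A random construction}\label{sec-random}

We turn to Proposition~\ref{prop-approx}, and use its notation from now until the end of Section~\ref{sec-tube}. Fix a small $\tau>0$ and a prime $p\nmid b_1\cdots b_r$. Let $H$ be a power of $p$ which is large in terms of $\tau$, and let $M$ be large in terms of $H$. It suffices to treat $N=H^M$. Implied constants, and constants called $C$, do not depend on $H$ or $M$ unless indicated.

Let $m_j(i)=\lfloor i\log_{b_j}H\rfloor$, and define $\pi_i:\bbr\to\bbt^r$ and $\theta(i)\in\prod_j[1,b_j)$ by
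\[\pi_i(x)=\big(xb_j^{-m_j(i)}\big)_j\quad\textrm{ and }\quad\theta(i)=\big(H^ib_j^{-m_j(i)}\big)_j.\]
Thus $\pi_i(x+tH^i)=\pi_i(x)+t\theta(i)$. The $i$th \emph{block} of $x$ in base $b_j$ consists of its digits in positions $m_j(i-1)\leq t<m_j(i)$. These are the first $l_j=m_j(i)-m_j(i-1)$ digits of the $j$th coordinate of $\pi_i(x)$.

An \emph{$i$-box} is a subset of $\bbt^r$ obtained by prescribing these $l_j$ digits for every $j$. Its sides have length $\asymp1/H$. Let $E_i$ be the union of the $i$-boxes whose prescribed digits all lie in the respective $A_j$, and let $u_i=1_{E_i}/\vol(E_i)$. Note that $\vol(E_i)\asymp H^{\sigma-1}$.

We smooth $u_i$ with a little noise. For $b=b_j$, let $B=b^{\lceil1/\tau\rceil}$ and $S=\lfloor\log_BH\rfloor$, and consider three independent random elements of $\bbt$:
\begin{itemize}
\item $\xi_1$ is uniform on the multiples of $b^{-\lceil\tau\log_bH\rceil}$,
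\item $\xi_2=\sum_{1\leq s\leq S}\omega_sB^{-s}$, with the $\omega_s$ independent and uniform in $\{0,1\}$, and
\item $\xi_3$ is uniform on $[0,H^{\tau-1}]$.
\end{itemize}
Let $\nu_j$ be the law of $\xi_1+\xi_2+\xi_3$ and let $\nu=\nu_1\times\cdots\times\nu_r$. Put
\[w_i=u_i\ast\nu\quad\textrm{ and }\quad w_i^+(z)=\sup\{w_i(z+y):\abs y\leq\max_jb_j/H\}.\]
The noise affects few digits. By the carry bound, if $w_i^+(\pi_i(x))>0$ then only $O(\tau\log H)$ digits in the $i$th block of $x$ in base $b_j$ lie outside $A_j$, with a constant independent of $\tau$.

A \emph{cell} of level $i$ is an interval $[kH^i,(k+1)H^i)$ with $k\in\bbz$. It is \emph{bad} if the mean of $w_i\circ\pi_i$ on it is less than $1/8$, and \emph{good} otherwise. Our first lemma says that bad cells are confined to rare digit patterns.

\begin{lemma}\label{lem-flat}
There is $\gamma>0$, independent of $H$ and $M$, with the following property. For all but at most $\tau M$ of the levels $1\leq i\leq M$ there is a union $Z_i$ of $i$-boxes such that $\vol(Z_i)\leq H^{-\gamma}$, and $\pi_i(x)\in Z_i$ whenever $x$ lies in a bad cell of level $i$.
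\end{lemma}

The second says that, for the purpose of upper bounds, different blocks behave independently. An \emph{$i$-weight} is the convolution of $u_i$ with any probability measure on $\bbt^r$. The constant function $1$ is an $i$-weight. Also $w_i^+$ is at most a constant times an $i$-weight, because an $O(1/H)$-neighbourhood of $E_i$ is covered by $O(1)$ translates of $E_i$.

\begin{lemma}\label{lem-product}
Let $J=\lceil r/\sigma\rceil$ and let $\mathcal I$ be a residue class modulo $J$. For each $1\leq i\leq M$, suppose either that $\phi_i$ is an $i$-weight, or that $i\in\mathcal I$ and $\phi_i$ is the indicator function of a union of $i$-boxes. Then
\[\frac1{H^M}\int_0^{H^M}\prod_{1\leq i\leq M}\phi_i(\pi_i(x))\td x\leq C^M\prod_{1\leq i\leq M}\int_{\bbt^r}\phi_i.\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop-approx}]
We choose random cells $[0,H^M)=Q_M\supset\cdots\supset Q_0$, where $Q_i$ has level $i$. If $Q_i$ is bad, we choose $Q_{i-1}$ uniformly from its $H$ subcells. If $Q_i$ is good, we choose $Q_{i-1}$ with probability proportional to $\int_{Q_{i-1}}w_i\circ\pi_i$. In the good case the probability of a given subcell is at most $8H^{-1}w_i^+(\pi_i(x))$ for every $x$ in that subcell. The outcome is an integer $m$, with $Q_0=[m,m+1)$.

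Let $\mathcal B\subseteq\{1,\ldots,M\}$ have more than $2\tau M$ elements. We bound the probability that $\mathcal B$ is exactly the set of levels $i$ for which $Q_i$ is bad. At least $\tau M$ levels in $\mathcal B$ satisfy the conclusion of Lemma~\ref{lem-flat}. Hence some set $\mathcal B'$ of at least $\tau M/J$ of them lies in a single residue class modulo $J$. By Lemma~\ref{lem-product} the probability is at most
\[\frac1{H^M}\int_0^{H^M}\prod_{i\notin\mathcal B}8w_i^+(\pi_i(x))\prod_{i\in\mathcal B'}1_{Z_i}(\pi_i(x))\td x\leq C^MH^{-\gamma\tau M/J}.\]
There are at most $2^M$ choices of $\mathcal B$. Since $H$ is large, with probability at least $1/2$ no more than $2\tau M$ of the $Q_i$ are bad.

When this happens, $m$ has only $O(\tau M\log H)=O(\tau\log N)$ base $b_j$ digits outside $A_j$. Indeed, each bad level accounts for $O(\log H)$ of them, while at each good level $w_i^+(\pi_i(m))>0$.

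Finally, $w_i^+\ll H^{1-\sigma}$, so no value of $m$ has probability greater than $(CH^{-\sigma})^M$. The number of suitable $m$ is therefore at least $\frac12(H^\sigma/C)^M$. Choosing $\tau$ small and then $H$ large completes the proof.
\end{proof}

\section{A Fourier estimate}\label{sec-fourier}

We prove Lemma~\ref{lem-flat} by showing that averages of $w_i$ along line segments have small variance. One factor of $w_i=u_i\ast\nu$ supplies an almost optimal $L^2$ bound, and the other supplies Fourier decay. This way of splitting a convolution goes back to Shmerkin \cite{Sh14}. The $L^2$ bound comes from the following lemma, which is proved in Section~\ref{sec-tube}.

\begin{lemma}\label{lem-tube}
For $1\leq j\leq r$ let $X_j\subseteq\bbt$ be closed with $b_jX_j\subseteq X_j$, and let $X=\prod_jX_j$. Suppose that $s\geq0$ and $\sum_j\dim_HX_j\leq s+r-1$. For any $\eta>0$, uniformly for $z\in\bbt^r$, $\theta\in\prod_j[1,b_j]$ and $0<\delta<1$, the set
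\[S_\delta(z,\theta)=\{t\in[0,1]:\operatorname{dist}(z+t\theta,X)\leq\delta\}\]
has measure $O_{X,\eta}(\delta^{1-s-\eta})$.
\end{lemma}

Next we show that $\nu$ has few large Fourier coefficients. This is a digit-counting argument of Erd\H os--Kahane type, and plays the same role as \cite[Lemma 6]{BC}.

\begin{lemma}\label{lem-spec}
For any $\beta>0$ there is $0<\gamma\leq\tau/2$ such that, for large $H$, the set
\[\Lambda=\{\vec k\in\bbz^r\setminus\{0\}:\abs{\widehat\nu(\vec k)}>H^{-\gamma}\}\]
has at most $H^\beta$ elements, all of which satisfy $\abs{\vec k}\geq H^\tau$.
\end{lemma}

\begin{proof}
Let $k$ be a coordinate of some $\vec k\in\Lambda$. The Fourier coefficients at $k$ of the corresponding $\xi_1,\xi_2,\xi_3$ all exceed $H^{-\gamma}$ in modulus. From $\xi_1$ we see that $k=0$ or $\abs k\geq H^\tau$, and from $\xi_3$ that $\abs k\leq H^{1-\tau+\gamma}\leq H$. From $\xi_2$ we have
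\[\prod_{1\leq s\leq S}\abs{\cos(\pi k/B^s)}>H^{-\gamma},\]
so $\norm{k/B^s}<1/(B+1)$ for all but $O_\tau(\gamma S)$ values of $0\leq s\leq S$.

Let $k_s$ be an integer nearest to $k/B^s$. The integers $k_s-Bk_{s+1}$, for $0\leq s<S$, have modulus at most $\norm{k/B^s}+B\norm{k/B^{s+1}}$. Hence they are bounded by $B$, and all but $O_\tau(\gamma S)$ of them vanish. Together with $k_S=O(B)$ they determine $k$. If $\gamma$ is small in terms of $\tau$ and $\beta$, this leaves at most $H^{\beta/r}$ possibilities for $k$.
\end{proof}

We also need to know that $\theta(i)$ is seldom close to a given hyperplane. This follows from \cite[Lemma 5]{BC}. We give a short proof, since the uniformity in $H$ matters here.

\begin{lemma}[Bloom and Croot]\label{lem-sep}
If $\vec\zeta\in\bbr^r$ has $\abs{\vec\zeta}=1$ and $0<\delta<1$, then the set of $i\geq 1$ with $\abs{\vec\zeta\cdot\theta(i)}\leq\delta$ has upper density $O(\delta^{1/r})$. The constant depends only on $p,b_1,\ldots,b_r$.
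\end{lemma}

\begin{proof}
Let $G\subseteq\bbt^r$ be the closed group generated by $(\log_{b_j}p)_j$, and let $G^\circ$ be its identity component. The multiples of $(\log_{b_j}H)_j$ equidistribute in a group lying between $G^\circ$ and $G$. It therefore suffices to bound the Haar measure of the set of $t\in G$ with $\abs{\sum_j\zeta_jb_j^{\{t_j\}}}\leq\delta$.

Each $\log_{b_j}p$ is irrational, so there is an integer vector $\vec n$ tangent to $G^\circ$ with no zero coordinate. On any circle $t+s\vec n$, $0\leq s<1$, our function is given on each of $O(1)$ intervals by $\sum_j\zeta_j'e^{sn_j\log b_j}$, with $\abs{\vec\zeta'}\asymp1$. The exponents $n_j\log b_j$ are distinct, so such a sum has supremum $\asymp1$ on $[0,1]$. By the Tur\'an--Nazarov inequality \cite{Na}, its supremum on any subset of $[0,1]$ of measure $\lambda$ is $\gg\lambda^{r-1}$. Averaging over the circles gives the bound $O(\delta^{1/(r-1)})$, which suffices.
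\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-flat}]
Apply Lemma~\ref{lem-spec} with $\beta=\tau/(4r)$, and Lemma~\ref{lem-sep} with $\vec\zeta=\vec k/\abs{\vec k}$ and $\delta=H^{-\tau/2}$ for each $\vec k\in\Lambda$. Apart from $O(H^{\beta-\tau/(2r)}M)\leq\tau M$ exceptions, every $i\leq M$ satisfies
\begin{equation}\label{eq-nonres}
\abs{\vec k\cdot\theta(i)}\geq H^{\tau/2}\quad\textrm{ for all }\vec k\in\Lambda.
\end{equation}
Fix such an $i$, write $\theta=\theta(i)$, and let
\[F_0(z)=2\int_0^{1/2}u_i(z+t\theta)\td t\quad\textrm{ and }\quad F=F_0\ast\nu.\]
Both functions have mean $1$. We apply Lemma~\ref{lem-tube} to the Cantor sets with digit sets $A_j$, taking $s=\sigma$, $\eta=\gamma/2$ and $\delta\asymp1/H$. This gives $\norm{F_0}_\infty\ll H^{\gamma/2}$, and hence $\norm{F_0}_2^2\ll H^{\gamma/2}$.

By \eqref{eq-nonres} we have $\abs{\widehat{F_0}(\vec k)}\leq\abs{\vec k\cdot\theta}^{-1}\leq H^{-\tau/2}$ for $\vec k\in\Lambda$. Parseval's identity now gives
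\[\norm{F-1}_2^2=\sum_{\vec k\neq0}\abs{\widehat{F_0}(\vec k)}^2\abs{\widehat\nu(\vec k)}^2\leq H^{-2\gamma}\norm{F_0}_2^2+H^{\beta-\tau}\ll H^{-3\gamma/2}.\]

Suppose that $x$ lies in a bad cell of level $i$. The closure of this cell contains one of $[x,x+H^i/2]$ and $[x-H^i/2,x]$. Therefore
\[\min(F(z),F(z-\theta/2))<1/4\]
at $z=\pi_i(x)$. Because of the term $\xi_3$ in the noise, $F$ has Lipschitz constant $O(H^{1-\tau}\norm{F_0}_\infty)$, and so it varies by $O(H^{\gamma/2-\tau})$ on any translate of an $i$-box. The same minimum is thus at most $1/2$ throughout the $i$-box containing $\pi_i(x)$. By Chebyshev's inequality the union $Z_i$ of all such boxes has volume at most $8\norm{F-1}_2^2\leq H^{-\gamma}$.
\end{proof}

\section{Intersections of invariant sets}\label{sec-tube}

It remains to prove Lemmas~\ref{lem-tube} and~\ref{lem-product}. Both rest on the following result, which is \cite[Corollary 1.17]{CS}.

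\begin{theorem}[Corso and Shmerkin]\label{th-cs}
Let $b_1,\ldots,b_r\geq2$ be pairwise multiplicatively independent, and let $X_j\subseteq\bbt$ be closed with $b_jX_j\subseteq X_j$. Put $s=\max(0,\sum_j\dim_HX_j-(r-1))$. For any $\eta>0$, any $0<\delta\leq1$, and any affine maps $\psi_j:\bbr\to\bbr$ with slopes in $(0,1]$, the set $\psi_1(X_1)\cap\cdots\cap\psi_r(X_r)$ can be covered by $O(\delta^{-s-\eta})$ intervals of length $\delta$. The constant is independent of $\delta$ and of the maps $\psi_j$.
\end{theorem}

We pass from exact intersections to approximate ones by compactness and magnification, in the manner of Furstenberg \cite{Fu}.

\begin{proof}[Proof of Lemma~\ref{lem-tube}]
The set $S_0(z,\theta)$ is contained in a union of $O(1)$ intersections of the kind in Theorem~\ref{th-cs}. We can therefore fix a large integer $Q$ such that, for all $z$ and $\theta$, the set $S_0(z,\theta)$ meets at most $Q^{s+\eta}$ of the closed intervals $[a/Q,(a+1)/Q]$.

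The same is then true of $S_{\delta_0}(z,\theta)$, for some $\delta_0>0$ independent of $z$ and $\theta$. Otherwise there would be a convergent sequence $(z_n,\theta_n)$, numbers $\delta_n\to0$, and a fixed family of more than $Q^{s+\eta}$ of these intervals, each meeting every $S_{\delta_n}(z_n,\theta_n)$. Since $X$ is closed, they would all meet $S_0$ at the limit point.

Now consider an interval $[a/Q^k,(a+1)/Q^k]$, parametrised by $t=(a+t')/Q^k$. Multiply the $j$th coordinate of $z+t\theta$ by the least non-negative power of $b_j$ which makes the coefficient of $t'$ at least $1$. The result has the form $z'+t'\theta'$ with $\theta'\in\prod_j[1,b_j]$. This operation maps $X$ into itself, and expands distances by a factor of at most $bQ^k$, where $b=\max_jb_j$. So if $\delta bQ^k\leq\delta_0$, then at most $Q^{s+\eta}$ of the $Q$ equal subintervals of our interval meet $S_\delta(z,\theta)$.

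By induction $S_\delta(z,\theta)$ is covered by $Q^{(s+\eta)k}$ intervals of length $Q^{-k}$, for some $k$ with $Q^k\asymp_{X,\eta}1/\delta$. The lemma follows.
\end{proof}

The point of the last proof is that prescribing arbitrary digits in a periodic set of blocks gives a translate of one fixed invariant set. Lemma~\ref{lem-tube} is uniform over translates.

\begin{proof}[Proof of Lemma~\ref{lem-product}]
Call a translate of $E_i$ \emph{aligned} if the translation vector is a corner of an $i$-box. Any translate of $E_i$ is covered by $2^r$ aligned ones. Both sides of the inequality are linear in each $\phi_i$. At the cost of a factor $2^{rM}$, we may therefore assume that $\phi_i$ is the indicator function of a single $i$-box for $i\in\mathcal I$, and of an aligned translate of $E_i$ for $i\notin\mathcal I$. Put
\[s=(1-1/J)(\sigma+r-1)-(r-1),\]
which is non-negative by the choice of $J$. Since $1-s=r/J+(1-1/J)(1-\sigma)$,
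\begin{equation}\label{eq-volumes}
\prod_{1\leq i\leq M}\int_{\bbt^r}\phi_i\geq C^{-M}H^{-(1-s)M-r}.
\end{equation}

We next define the invariant sets. For $\omega\in\bbr$ let $X_j(\omega)$ be the set of all $\sum_{t\geq1}d_tb_j^{-t}$ in which $d_t=0$ when
\[\omega-t\log_Hb_j\in(0,1]+J\bbz,\]
and $d_t\in A_j$ otherwise. Let $X_j$ be the closure of $\bigcup_\omega X_j(\omega)$, so that $b_jX_j\subseteq X_j$. As $\omega$ varies there are $O(T)$ possibilities for the set of $t\leq T$ at which $d_t$ is forced to vanish. Since $\log_Hb_j$ is irrational, each of these sets has size $T/J+o(T)$, uniformly in $\omega$. It follows that $\dim_HX_j\leq(1-1/J)\log_{b_j}\abs{A_j}$, and so $\sum_j\dim_HX_j\leq s+r-1$.

Suppose that $\phi_i(\pi_i(x))=1$ for all $i$, and regard each block of $x$ in base $b_j$ as an integer. For $i\in\mathcal I$ the $i$th block is prescribed. For $i\notin\mathcal I$ it equals an integer with all $l_j$ digits in $A_j$, plus a prescribed integer, minus either $0$ or $b_j^{l_j}$. There are at most $2^{rM}$ ways to settle these last alternatives, and we fix one of them. Then, modulo $b_j^{m_j(M)}$, the integer $\lfloor x\rfloor$ differs by a constant from an integer $y_j<b_j^{m_j(M)}$ whose $i$th block is zero for $i\in\mathcal I$ and has all its digits in $A_j$ otherwise.

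Position $t$ belongs to the $i$th block exactly when $i-1<(t+1)\log_Hb_j\leq i$. Hence $y_jb_j^{-m_j(M)}$ is within $O(H^{-M})$ of $X_j$, and $\pi_M(x)$ is within $O(H^{-M})$ of a fixed translate of $\prod_jX_j$. Since $\pi_M(tH^M)=t\theta(M)$, Lemma~\ref{lem-tube} with $\eta=1/\log H$ bounds the left-hand side in Lemma~\ref{lem-product} by
\[O_H\big(2^{rM}e^MH^{-(1-s)M}\big).\]
For $M$ large in terms of $H$, comparison with \eqref{eq-volumes} proves the lemma, with $C$ independent of $H$.
\end{proof}

The proof of Theorem~\ref{th-main} is now complete.

\section{Remaining questions}\label{sec-open}

We have proved only the existence half of the heuristic in the introduction. We do not show that there are finitely many collisions when the sum of the deficits always exceeds $1$, and we say nothing about the case where its minimum is exactly $1$. A finiteness result would have to exclude individual integers whose expansions are very atypical in several bases at once. Counting arguments of the kind used here do not see such integers.

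We have also made no attempt to quantify how large $N$ must be. Proposition~\ref{prop-absorb} is elementary and its constants could be computed. An explicit form of Theorem~\ref{th-main} would follow from an explicit form of Lemma~\ref{lem-tube}.

\begin{thebibliography}{99}

\bibitem{BC} T. F. Bloom and E. Croot, \textit{Integers with small digits in multiple bases}, arXiv:2509.02835.

\bibitem{BST} R. de la Bret\`eche, T. Stoll and G. Tenenbaum, \textit{Somme des chiffres et changement de base}, Ann. Inst. Fourier \textbf{69} (2019), 2507--2518.

\bibitem{CS} E. Corso and P. Shmerkin, \textit{Dynamical self-similarity, $L^q$-dimensions and Furstenberg slicing in $\bbr^d$}, arXiv:2409.04608.

\bibitem{CMS} E. Croot, H. Mousavi and M. Schmidt, \textit{On a conjecture of Graham on the $p$-divisibility of central binomial coefficients}, Mathematika \textbf{70} (2024).

\bibitem{DZ} A. Dembo and O. Zeitouni, \textit{Large deviations techniques and applications}, second edition, Springer, 1998.

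\bibitem{DHLL} J.-M. Deshouillers, L. Habsieger, S. Laishram and B. Landreau, \textit{Sums of the digits in bases 2 and 3}, in Number theory -- Diophantine problems, uniform distribution and applications, Springer, 2017, 211--217.

\bibitem{DS} M. Drmota and L. Spiegelhofer, \textit{The joint distribution of binary and ternary digit sums}, arXiv:2501.00850.

\bibitem{Fu} H. Furstenberg, \textit{Intersections of Cantor sets and transversality of semigroups}, in Problems in analysis, Princeton University Press, 1970, 41--59.

\bibitem{Je} P. Jelinek, \textit{Ratio of sum of digits functions in two bases}, arXiv:2608.14241.

\bibitem{Na} F. L. Nazarov, \textit{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, St. Petersburg Math. J. \textbf{5} (1994), 663--717.

\bibitem{Sh14} P. Shmerkin, \textit{On the exceptional set for absolute continuity of Bernoulli convolutions}, Geom. Funct. Anal. \textbf{24} (2014), 946--958.

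\bibitem{Sh} P. Shmerkin, \textit{On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. \textbf{189} (2019), 319--391.

\bibitem{Sp} L. Spiegelhofer, \textit{Collisions of digit sums in bases 2 and 3}, Israel J. Math. \textbf{258} (2023), 475--502.

\bibitem{Wu} M. Wu, \textit{A proof of Furstenberg's conjecture on the intersections of $\times p$- and $\times q$-invariant sets}, Ann. of Math. \textbf{189} (2019), 707--751.

\end{thebibliography}
\end{document}
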